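\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\makeatletter
\renewcommand{\subsection}[1]{\refstepcounter{subsection}\par\medskip\noindent
\textbf{(\thesubsection)\ #1. }\ignorespaces}
\let\c@equation=\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
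\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\VV}{Vert}

\begin{document}

\title{The tetrahedron and the homology of $\Out(F_7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $F_g$ be the free group of rank $g$. The reduced rational homology of
$\Out(F_g)$ vanishes stably \cite{Galatius}. Euler characteristics show that
there is a great deal of unstable homology \cite{BV}, but they do not exhibit
any cycles.

The main source of explicit cycles is the idea of Getzler and Kapranov
\cite{GK} that operations may be composed along arbitrary graphs, and not
only along trees. The groups $\Out(F_g)$ and $\Aut(F_g)$ are the first two
members of a series of groups $\Gamma_{g,n}$, whose homology groups form a
modular operad $\CH$. In genus one, this operad contains classes $\alpha_k$
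of degree $2k$ with $2k+1$ legs. Placing one of them at each vertex of a
graph $G$ with odd valences, and composing, we obtain a class $\alpha_G$.
Graphs with two vertices give the classes of Morita \cite{Morita}. The others
are known as generalized Morita classes \cite{CV}, \cite{CHKV}. As far as we
know, no class $\alpha_G$ in the homology of $\Out(F_g)$ with more than two
vertices has been shown to be non-zero.

The first test of this construction comes in rank seven. By a machine
computation, Bartholdi \cite{Bartholdi} found that
$$
H_i(\Out(F_7),\Q) \cong \begin{cases} \Q , & i=0,8,11 , \\
0 , & \text{otherwise.} \end{cases}
$$
Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV} showed that composition in
$\CH$ accounts for all of the rational homology of $\Out(F_g)$ and
$\Aut(F_g)$ then known, except perhaps for Bartholdi's classes. The class in
degree $11$ has since been related to the Enomoto--Satoh trace \cite{MSS},
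and the computations have been extended to $\Out(F_8)$ and $\Aut(F_7)$
\cite{GVW}. In this paper, we settle the question for the class in degree $8$.

Our main result is that \emph{the class $\alpha_G$ of the tetrahedron is
non-zero, and therefore spans $H_8(\Out(F_7),\Q)$.} It can be stated without
mentioning operads. Take a basis $y,x_1,x_2,x_3,a_1,a_2,a_3$ of $F_7$, with
indices read modulo $3$, and consider the eight automorphisms
\begin{align*}
l_i &: a_i\mapsto x_ia_i , && i=1,2,3 , \\
r_i &: a_i\mapsto a_ix_{i+1} , && i=1,2,3 , \\
c_i &: x_i\mapsto yx_iy^{-1} ,\quad a_i\mapsto ya_i ,\quad
a_{i-1}\mapsto a_{i-1}y^{-1} , && i=1,2 ,
\end{align*}
each of which fixes the generators not listed. They commute, and we prove
that the fundamental class of the resulting subgroup $\Z^8$ is non-zero in
$H_8(\Out(F_7),\Q)$. No machine computation is needed for this; we use
Bartholdi's result only to conclude that the class spans.

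The tetrahedron is one instance of a general structure. We show that
$\alpha_1$ satisfies the Jacobi identity in $\CH$. In a modular operad, a
relation among trees holds inside every graph, so we obtain linear maps
\begin{equation*}
\CA_j \longrightarrow H_{4j}(\Out(F_{3j+1}),\Q) , \quad j\ge1 . \tag{$*$}
\end{equation*}
Here $\CA_j$ is the space of connected trivalent graphs with $2j$ vertices,
modulo the antisymmetry and IHX relations familiar from the theory of finite
type invariants \cite{BN}. The map $(*)$ is known to be an isomorphism for
$j=1$, where it gives the first Morita class \cite{HV}, \cite{Morita},
\cite{CV}. Our theorem says that it is an isomorphism for $j=2$. We have not
been able to decide whether it is non-zero for $j\ge3$, and we prove nothing
about the class in degree $11$.

The class of the tetrahedron dies in the homology of $\GL_7(\Z)$. To detect
it, we pass to double covers. A double cover of a graph of genus $7$ has a
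Prym lattice of rank $6$, and the condition that this lattice split
orthogonally into pieces of ranks $2$ and $4$ has codimension $8$. Summing
over the $127$ connected double covers, we obtain a class
$\xi\in H^8(\Out(F_7),\Q)$. Its value on $\alpha_G$ is given by a Feynman
rule: a sum over the double covers of $G$ of a product over the vertices of
$G$. For the tetrahedron, exactly one term of this sum is non-zero.

The paper is arranged as follows. In Section 1, we recall the modular operad
$\CH$ and prove the Jacobi identity, together with its analogue for the
classes $\alpha_k$. In Section 2, we construct a cohomology class on
$\PGL_6(\Z)$ and evaluate it on a unipotent subgroup. In Section 3, we define
$\xi$ and derive the Feynman rule. In Section 4, we apply the rule to the
tetrahedron.

\section*{Acknowledgements}

Several ingredients are borrowed. The description of Morita's classes by
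abelian subgroups and the calculation of the homology of $\Gamma_{2,n}$, from
which the Jacobi identity follows quickly, are due to Conant, Hatcher,
Kassabov and Vogtmann \cite{CHKV}. To the best of our recollection, the
tetrahedron is also proposed there as a candidate for Bartholdi's class. The
idea of intersecting the cycle of a Levi subgroup with that of a unipotent
radical is due to Ash and Borel \cite{AB}. Closely related classes occur as
products in the Hopf algebras of \cite{AMP} and \cite{BCGP}, and we claim no
novelty for Section 2. The representations of subgroups of $\Aut(F_g)$ on the
homology of finite covers were studied by Grunewald and Lubotzky \cite{GL}.
Our contribution is the use of these representations to construct $\xi$, and
its evaluation.

\section{The modular operad $\CH$}

Homology and cohomology have rational coefficients unless others are shown.
For graphs, flags and legs we follow \cite{GK}. In particular, $\Leg(v)$ is
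the set of flags at the vertex $v$. All graphs are connected.

\subsection{The groups $\Gamma_{g,n}$}
Let $X$ be a graph with first Betti number $g$ and $n$ numbered legs, and let
$\partial X$ be the set of ends of the legs. The group $\Gamma_{g,n}$
consists of the homotopy equivalences of $X$ fixing $\partial X$ pointwise,
up to homotopy relative to $\partial X$. Thus $\Gamma_{g,0}=\Out(F_g)$ and
$\Gamma_{g,1}=\Aut(F_g)$.

Any two choices of $X$ are homotopy equivalent relative to $\partial X$, and
inner automorphisms act trivially on homology. Hence
$$
\CH(\!(g,n)\!) = H_\bullet(\Gamma_{g,n}) , \quad 2(g-1)+n>0 ,
$$
is independent of $X$, and the symmetric group $\Sy_n$ acts on it by
renumbering the legs. For $g\ge2$, there is an extension \cite{CHKV}
\begin{equation} \label{extension}
1 \longrightarrow (F_g)^n \longrightarrow \Gamma_{g,n} \longrightarrow
\Out(F_g) \longrightarrow 1 ,
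\end{equation}
in which the $i$th copy of $F_g$ drags the $i$th leg around $X$.

\subsection{Composition}
Let $G$ be a stable graph of genus $g$ with $n$ legs. For each vertex $v$,
choose a graph $X_v$ with first Betti number $g(v)$ and legs indexed by
$\Leg(v)$. Gluing the $X_v$ along the edges of $G$, and gluing their homotopy
equivalences, we obtain a homomorphism
$\prod_v\Gamma_{g(v),n(v)}\to\Gamma_{g,n}$, and hence a map
$$
\mu_G : \bigotimes_{v\in\VV(G)} \CH(\!(g(v),\Leg(v))\!) \longrightarrow
\CH(\!(g,n)\!) .
$$
Gluing in two stages has the same result as gluing all at once, so these maps
make $\CH$ into a modular operad. They are the assembly maps of \cite{CHKV};
see also \cite{CKV}.

\subsection{The classes $\alpha_G$} \label{alpha}
Let $X_v$ be a circle $x_v$ with $2k+1$ legs attached at a single point, and
orient the legs away from this point. For a leg $f$, let $t_f$ be the
homotopy equivalence which sends $f$ to the path $x_v$ followed by $f$, and
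is the identity elsewhere. The $t_f$ commute. Their product is homotopic to
the identity, as one sees by pushing the point of attachment around the
circle. We obtain a homomorphism
$$
T_v = \Z^{2k+1}/\Z(1,\dots,1) \longrightarrow \Gamma_{1,2k+1} .
$$
Orient $T_v$ by the basis $t_1,\dots,t_{2k}$, and let
$\alpha_k\in H_{2k}(\Gamma_{1,2k+1})$ be the image of its fundamental class.
Since $T_v$ has even rank, the direction of $x_v$ does not matter. The group
$\Sy_{2k+1}$ acts on $\alpha_k$ by the sign character.

Now let $G$ be a graph whose valences are odd and at least $3$, with the
flags at each vertex ordered up to even permutations. For a trivalent vertex,
this is a cyclic order. Give each vertex genus one, place $\alpha_k$ at each
vertex of valence $2k+1$, and define $\alpha_G$ by applying $\mu_G$. The
$\alpha_k$ have even degree, so no ordering of the vertices is needed.

Explicitly, let $X_G$ be obtained from $G$ by attaching a circle $x_v$ at
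each vertex $v$. Then $\alpha_G$ is the image of the fundamental class of the
oriented lattice
$$
T_G = \prod_{v\in\VV(G)} T_v ,
$$
which acts on $X_G$ by the homotopy equivalences $t_f$. If $G$ is trivalent,
with $2j$ vertices and no legs, then $b_1(G)=j+1$, and
$\alpha_G\in H_{4j}(\Out(F_{3j+1}))$.

For the tetrahedron, take one vertex as base point and the three edges at
that vertex as maximal tree. The automorphisms $l_i$, $r_i$ and $c_i$ of the
introduction are then the $t_f^{\pm1}$, for two flags $f$ at each vertex.

\begin{theorem} \label{Jacobi}
Let $\alpha_k\circ\alpha_k\in H_{4k}(\Gamma_{2,4k})$ be the composition of
two copies of $\alpha_k$ along one edge. Its antisymmetrization over any
$2k+1$ of its $4k$ legs is zero. In particular, $\alpha_1$ satisfies the
Jacobi identity.
\end{theorem}
\begin{proof}
We show that antisymmetrization over $2k+1$ legs annihilates all of
$H_{4k}(\Gamma_{2,4k})$. Let $H=H_1(F_2)$. The spectral sequence of
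\eqref{extension} is $\Sy_{4k}$-equivariant, with
$$
E^2_{pq} = H_p\bigl(\GL_2(\Z),H_q((F_2)^{4k})\bigr) .
$$
It vanishes for $p\ge2$, since $\GL_2(\Z)$ is virtually free. It also
vanishes for odd $q$, since the central element $-1$ acts on the coefficients
by $(-1)^q$. Hence $H_{4k}(\Gamma_{2,4k})$ is the space of
$\GL_2(\Z)$-coinvariants of $H^{\otimes4k}$.

Each factor $H$ lies in degree one, so $\Sy_{4k}$ permutes the factors with
signs. The image of the antisymmetrizer is therefore the space of
coinvariants of
$$
\Sym^{2k+1}H \otimes H^{\otimes(2k-1)} .
$$
As a representation of $\SL_2$, this is a sum of modules $\Sym^mH$ with
$m\ge2$. These remain irreducible and non-trivial on $\SL_2(\Z)$, so there
are no coinvariants.

For $k=1$, the class $\alpha_1\circ\alpha_1$ is already antisymmetric in the
legs $1$ and $2$ belonging to one vertex. Its antisymmetrization over the
legs $1,2,3$ is thus twice the sum of its three cyclic permutations, which is
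the Jacobi relation.
\end{proof}

\begin{corollary} \label{IHX}
On trivalent graphs, the classes $\alpha_G$ satisfy the antisymmetry and IHX
relations. In particular, $G\mapsto\alpha_G$ defines a linear map
$\CA_j\to H_{4j}(\Out(F_{3j+1}))$.
\end{corollary}
\begin{proof}
Antisymmetry was noted in (\ref{alpha}). Let $e$ be an edge of $G$ with
distinct ends. By associativity in the modular operad $\CH$, we obtain
$\alpha_G$ by composing along $G/e$, with $\alpha_1\circ\alpha_1$ at the new
vertex and $\alpha_1$ at the others. The three graphs in an IHX relation have
the same contraction $G/e$, and the three classes at the new vertex sum to
zero by Theorem \ref{Jacobi}.
\end{proof}

\subsection{Flows} \label{flows}
A class $\chi\in H^1(G,\Z/2)$ determines a local system $\Z_\chi$ on $G$.
Once its stalks at the vertices are identified with $\Z$, it is described by
a sign $\chi_e=\pm1$ on each edge. A \emph{flow} is a function $\phi$ from
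the flags of $G$ to $\Z$ such that
\begin{enumerate}
\item $\phi(f')=-\chi_e\phi(f)$ if the flags $f$ and $f'$ form the edge $e$;
\item $\sum_{f\in\Leg(v)}\phi(f)=0$ for each vertex $v$.
\end{enumerate}
We think of $\phi(f)$ as the amount leaving the vertex along $f$. The flows
form the lattice
$$
Q_\chi = H_1(G,\partial G;\Z_\chi) .
$$
At a trivalent vertex $v$ with cyclic order $(f_1,f_2,f_3)$, define the
alternating form
$$
\omega_v(\phi,\psi) = \phi(f_1)\psi(f_2) - \phi(f_2)\psi(f_1) .
$$
By condition (2), it is unchanged by cyclic permutation of the flags. In
particular, $\omega_v=0$ if all flows vanish on one of the flags at $v$.

The following proposition is not needed for the main theorem, but its proof
is the model for the calculation in Section 3.

\begin{proposition} \label{trees}
If $G$ is a trivalent tree with $m$ vertices, then
$\alpha_G\in H_{2m}(\Gamma_{m,m+2})$ is non-zero.
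\end{proposition}
\begin{proof}
We have $H_1(X_G,\partial X_G;\Z)=U\oplus Q_0$, where
$U=\bigoplus_v\Z x_v$. The group $\Gamma_{m,m+2}$ preserves $U$ and acts
trivially on the quotient by $U$. Given $\phi,\psi\in Q_0$, the formula
$$
c(\gamma) = (\gamma\phi-\phi,\gamma\psi-\psi)
$$
therefore defines a $1$-cocycle with values in $U\oplus U$. The group acts on
$\bigwedge^{2m}(U\oplus U)$ by $\det^2=1$, so the cup power $c^{2m}$ is a
class with trivial coefficients.

The lattice $T_G$ acts trivially on $U$, and
$c(t_f)=(\phi(f)x_v,\psi(f)x_v)$ for $f\in\Leg(v)$. Hence
$$
\la c^{2m},\alpha_G \ra = \pm(2m)! \prod_v \omega_v(\phi,\psi) .
$$
On a tree, any values at $v$ with sum zero extend to a flow. Thus each
$\omega_v$ is a non-zero polynomial in $(\phi,\psi)$, and so is the product.
\end{proof}

\section{Orthogonal splittings of a lattice of rank six}

A graph without legs offers no flows which are fixed by the whole group. We
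replace the class $c^{2m}$ above by a class which sums over all possible
planes of flows.

\subsection{Orientations} \label{orient}
If $A$ and $B$ are lattices of ranks $2$ and $4$, then $A\otimes B\otimes\R$
has a canonical orientation, given by the basis
$$
a_1\otimes b_1 ,\ a_2\otimes b_1 ,\ \dots ,\ a_1\otimes b_4 ,\
a_2\otimes b_4 .
$$
Indeed, changing the bases of $A$ and $B$ by matrices $g$ and $h$ changes
this basis by a matrix of determinant $\det(g)^4\det(h)^2=1$. In particular,
$\Hom(A,B)=A^*\otimes B$ is canonically oriented.

\subsection{The class $\lambda$} \label{lambda}
Let $\Lambda$ be a lattice of rank $6$, and let $\CP$ be the contractible
manifold of positive definite symmetric bilinear forms on $\Lambda\otimes\R$.
The group $\PGL(\Lambda)=\GL(\Lambda)/\{\pm1\}$ acts properly on $\CP$.

By a \emph{splitting}, we mean a decomposition $\Lambda=A\oplus B$ with $A$
of rank $2$ and $B$ of rank $4$. Let $Z_{A,B}\subset\CP$ be the set of forms
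for which $A$ and $B$ are orthogonal. It is the zero set of the submersion
$$
\CP \longrightarrow A^*\otimes B^*\otimes\R
$$
given by restriction. Thus it is a closed submanifold of codimension $8$,
canonically cooriented by (\ref{orient}). The group $\PGL(\Lambda)$ permutes
these submanifolds and preserves their coorientations.

The family $\{Z_{A,B}\}$ is locally finite. For if $q\in Z_{A,B}$, the
projection onto $A$ along $B$ has operator norm $1$ with respect to $q$. As
$q$ ranges over a compact set, these projections are bounded integer
matrices, so there are finitely many of them.

Let $\Pi\subset\PGL(\Lambda)$ be the image of the principal congruence
subgroup of level $3$. It is normal, torsion-free and of finite index. By
local finiteness,
$$
\Pi\Big\backslash\coprod_{(A,B)} Z_{A,B} \longrightarrow \Pi\backslash\CP
$$
is a proper cooriented immersion of codimension $8$. Intersection with it
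defines a class in $H^8(\Pi\backslash\CP)=H^8(\Pi)$, which is invariant under
the finite group $\PGL(\Lambda)/\Pi$. This class is therefore the restriction
of a unique class
$$
\lambda_\Lambda \in H^8(\PGL(\Lambda)) .
$$
The construction is natural with respect to isomorphisms of lattices.

Suppose that $N$ is an oriented lattice of rank $8$ in $\PGL(\Lambda)$, and
that $y\mapsto q_y$ is an $N$-equivariant smooth map from $N\otimes\R$ to
$\CP$ which is transverse to every $Z_{A,B}$. Then
$\la\lambda_\Lambda,[N]\ra$ is the number of $N$-orbits of triples $(y,A,B)$
with $q_y\in Z_{A,B}$, counted with signs. This is the definition of the
intersection class when $N\subset\Pi$. The general case follows, because both
numbers are multiplied by the index when $N$ is replaced by $N\cap\Pi$.

\begin{proposition} \label{unipotent}
Let $\Lambda=U\oplus Q$, where $U$ has rank $4$ and $Q$ has rank $2$. Let
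$N=\Hom(Q,U)$, with its canonical orientation, act on $\Lambda$ by
$u+w\mapsto u+n(w)+w$. Then $\la\lambda_\Lambda,[N]\ra=\pm1$, and the sign is
the same for all such decompositions.
\end{proposition}
\begin{proof}
Give $U$ the form of the root lattice $A_4$. It has a basis $e_1,\dots,e_4$
of vectors of squared length $2$, with $e_i\cdot e_{i+1}=-1$, and it has no
shorter non-zero vectors. Give $Q$ the form $3(w_1^2+w_2^2)$. For
$y\in N\otimes\R$, define $q_y\in\CP$ by
$$
q_y(u+w,u+w) = |u-y(w)|^2 + |w|^2 .
$$
The map $y\mapsto q_y$ is $N$-equivariant. Every non-zero vector of $\Lambda$
has squared length at least $2$ with respect to $q_y$.

Suppose that $q_y\in Z_{A,B}$. The squared lengths of the components of $e_i$
in $A$ and $B$ add up to $2$, so one of these components is zero. Thus each
$e_i$ lies in $A$ or in $B$. Since $e_i$ and $e_{i+1}$ are not orthogonal,
all four vectors lie in the same summand, which must be $B$ because of its
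rank. Since $U$ is a direct summand of rank $4$, we have $B=U$.

It follows that $A\otimes\R$ is the orthogonal complement of $U$, which is
the graph of $y$. Since $A$ projects onto $Q$, we see that $y\in N$.
Conversely, if $y\in N$, then its graph and $U$ form an orthogonal splitting.
There is thus a single orbit of triples, represented by $(0,Q,U)$.

The restriction of $q_y$ to $Q\times U$ is $(w,u)\mapsto-y(w)\cdot u$. This
depends on $y$ by a linear isomorphism, so the intersection is transverse,
and $\la\lambda_\Lambda,[N]\ra=\pm1$. Any two decompositions $U\oplus Q$ are
related by an isomorphism of lattices, which preserves both $\lambda_\Lambda$
and the orientation of $N$. Hence the sign is always the same.
\end{proof}

From now on, we fix the sign of $\lambda_\Lambda$ so that
$\la\lambda_\Lambda,[N]\ra=1$.

\section{The Prym class}

\subsection{Prym lattices}
Let $X$ be a graph without legs, with $\pi_1(X)=F_7$. For each of the $127$
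non-zero classes $\chi\in H^1(X,\Z/2)$, let
$$
\Lambda_\chi = H_1(X,\Z_\chi) .
$$
This group is free abelian, since $X$ has dimension one. It has rank $6$,
since $X$ has Euler characteristic $-6$ and $H_0(X,\Z_\chi)=\Z/2$.

An element $\gamma\in\Out(F_7)$ lifts to an isomorphism of local systems in
two ways, which differ by a sign. It therefore induces an isomorphism
$\Lambda_\chi\to\Lambda_{\gamma\chi}$, defined up to sign. Let $K$ be the
kernel of the action of $\Out(F_7)$ on $H^1(X,\Z/2)$. We obtain homomorphisms
$$
\rho_\chi : K \longrightarrow \PGL(\Lambda_\chi) .
$$

\subsection{Definition of $\xi$}
Consider the sum
$$
\sum_{\chi\ne0} \rho_\chi^*\lambda_{\Lambda_\chi} \in H^8(K) .
$$
By the naturality of $\lambda$, conjugation by an element of $\Out(F_7)$
permutes its terms. Since $K$ is normal and of finite index, the sum is the
restriction of a unique class
$$
\xi \in H^8(\Out(F_7)) .
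$$

Let $G$ be a trivalent graph with four vertices and no legs, with a cyclic
order at each vertex. Then $b_1(G)=3$, so for non-zero $\chi\in H^1(G,\Z/2)$
the lattice of flows $Q_\chi$ has rank $2$. Choose a basis $(\phi,\psi)$ of
it, and put
$$
w(G,\chi) = \prod_{v\in\VV(G)} \omega_v(\phi,\psi) .
$$
A change of basis multiplies this number by $(\pm1)^4$, so it is well
defined.

\begin{theorem} \label{rule}
For every such graph $G$,
$$
\la\xi,\alpha_G\ra = \sum_{0\ne\chi\in H^1(G,\Z/2)} w(G,\chi) .
$$
\end{theorem}
\begin{proof}
Take $X=X_G$. The sublattice $2T_G\subset T_G$, generated by the squares
$t_f^2$, has index $2^8$. It acts trivially on $H^1(X,\Z/2)$, and so maps
into $K$. Hence
\begin{equation} \label{sum}
2^8 \la\xi,\alpha_G\ra = \sum_{0\ne\chi\in H^1(X,\Z/2)}
\bigl\la \lambda_{\Lambda_\chi} , (\rho_\chi)_*[2T_G] \bigr\ra .
\end{equation}

Fix $\chi$, identify the stalks of $\Z_\chi$ at the vertices with $\Z$, and
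write $\chi(x_v)=\pm1$ for the monodromy around $x_v$. A cellular $1$-chain
$z$ with coefficients in $\Z_\chi$ is a combination of the circles $x_v$ and
the edges of $G$. Let $z(f)$ be its coefficient on the flag $f\in\Leg(v)$,
oriented away from $v$ and measured in the stalk at $v$.

The map $t_f^2$ inserts the path $x_v^2$ in front of $f$. The monodromy along
this path is trivial, so $t_f^2$ has a lift to $\Z_\chi$ which is the
identity on the stalks at all vertices. The first passage around $x_v$
carries the coefficient $z(f)$, and the second carries $\chi(x_v)z(f)$. Thus
the lift acts on chains by
\begin{equation} \label{twist}
z \longmapsto z + \bigl(1+\chi(x_v)\bigr)\,z(f)\,x_v .
\end{equation}
We now distinguish two cases.

1) \emph{We have $\chi(x_v)=-1$ for some vertex $v$.} By \eqref{twist}, the
factor $2T_v$ acts trivially on $\Lambda_\chi$. The restriction of
$\rho_\chi$ to $2T_G$ then factors through a lattice of rank $6$, whose
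homology vanishes in degree $8$. The corresponding term of \eqref{sum} is
zero.

2) \emph{We have $\chi(x_v)=1$ for all four vertices.} These classes $\chi$
correspond bijectively to the non-zero elements of $H^1(G,\Z/2)$. Each $x_v$
is now a cycle, and
$$
\Lambda_\chi = U\oplus Q_\chi , \quad U=\bigoplus_v\Z x_v .
$$
By \eqref{twist}, $\rho_\chi$ maps $2T_G$ into the subgroup
$N=\Hom(Q_\chi,U)$, sending $t_f^2$ to the homomorphism $z\mapsto2z(f)x_v$.

Order the vertices, and let $(f_1,f_2,f_3)$ be the cyclic order at $v$. The
pairs $(t_{f_1}^2,t_{f_2}^2)$ form an oriented basis of $2T_G$, and the pairs
$(\phi^*\otimes x_v,\psi^*\otimes x_v)$ form an oriented basis of $N$. In
these bases, the map $2T_G\to N$ is block diagonal, with one block
$$
2\begin{pmatrix} \phi(f_1) & \phi(f_2) \\ \psi(f_1) & \psi(f_2) \end{pmatrix}
$$
for each vertex. Its determinant is $2^8\,w(G,\chi)$, so
$$
(\rho_\chi)_*[2T_G] = 2^8\,w(G,\chi)\,[N] .
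$$
By Proposition \ref{unipotent}, the corresponding term of \eqref{sum} equals
$2^8\,w(G,\chi)$. Dividing by $2^8$ gives the formula.
\end{proof}

\section{The tetrahedron}

\subsection{Double covers of the tetrahedron}
Let $K_4$ be the complete graph on four vertices, with any choice of cyclic
orders. A class $\chi\in H^1(K_4,\Z/2)$ is determined by its monodromies
around the four triangles, and the product of these monodromies is $1$. The
seven non-zero classes are therefore of two kinds.
\begin{enumerate}
\item[(a)] Exactly two triangles have monodromy $-1$. There are six such
classes. Each is represented by the sign $-1$ on the edge common to the two
triangles, and $+1$ on the other edges.
\item[(b)] All four triangles have monodromy $-1$. There is one such class,
represented by the sign $-1$ on every edge.
\end{enumerate}

\begin{lemma} \label{weights}
We have $w(K_4,\chi)=0$ in case \textup{(a)}, and $w(K_4,\chi)=\pm1$ in case
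\textup{(b)}.
\end{lemma}
\begin{proof}
In case (a), let $f$ and $f'$ be the flags of the negative edge, and let
$\phi$ be a flow. By condition (2) of (\ref{flows}), the sum of $\phi$ over
all flags is zero. Each positive edge contributes $0$ to this sum, while the
negative edge contributes $\phi(f)+\phi(f')=2\phi(f)$. Hence every flow
vanishes on $f$, and $\omega_v=0$ at the vertex containing $f$.

In case (b), a flow takes the same value on both flags of an edge. It is thus
a function on the edges whose sum at each vertex is zero. Add the equations
at the two ends of an edge $e$, and subtract those at the other two vertices.
The result is $2\phi(e)=2\phi(e')$, where $e'$ is the edge opposite to $e$.

A flow is therefore given by its values $a$, $b$ and $c$ on the three pairs
of opposite edges. Each vertex meets each pair exactly once, so
$$
Q_\chi = \{ (a,b,c)\in\Z^3 \mid a+b+c=0 \} .
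$$
At any vertex, the values on two of the flags are two of the coordinates
$a,b,c$, and these identify $Q_\chi$ with $\Z^2$. Hence
$\omega_v(\phi,\psi)=\pm1$ at all four vertices.
\end{proof}

Combining this lemma with Theorem \ref{rule}, we obtain our main result.

\begin{theorem} \label{main}
We have $\la\xi,\alpha_{K_4}\ra=\pm1$. In particular, the classes
$\alpha_{K_4}\in H_8(\Out(F_7),\Q)$ and $\xi\in H^8(\Out(F_7),\Q)$ are
non-zero.
\end{theorem}

\begin{corollary}
The group $H_8(\Out(F_7),\Q)$ is spanned by the composition of four copies of
$\alpha_1$ along the tetrahedron, that is, by the fundamental class of the
subgroup $\Z^8$ generated by the automorphisms $l_i$, $r_i$ and $c_i$. The
map $\CA_2\to H_8(\Out(F_7),\Q)$ is an isomorphism.
\end{corollary}
\begin{proof}
This homology group is one-dimensional by Bartholdi's theorem
\cite{Bartholdi}, so $\alpha_{K_4}$ spans it. The homomorphism
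$T_{K_4}\to\Out(F_7)$ is injective, since otherwise it would factor through
an abelian group of rank less than $8$, and $\alpha_{K_4}$ would vanish.
Finally, $\CA_2$ is spanned by $K_4$: graphs with a bridge vanish, and the
only other graph is the one in remark (a) below, which equals $\pm2K_4$ by
the IHX relation.
\end{proof}

\subsection{Remarks}
(a) Corollary \ref{IHX} gives a check on Theorem \ref{rule}. Let $G$ be the
ring formed by two double edges and two single edges. The IHX relation
predicts that $\la\xi,\alpha_G\ra=\pm2$.

If $\chi\ne0$ has trivial monodromy around both double edges, all flows
vanish on the single edges. If it has trivial monodromy around just one of
them, all flows vanish on one strand of the other. In both cases
$w(G,\chi)=0$. For the two remaining classes $\chi$, the values on the two
strands of either double edge identify $Q_\chi$ with $\Z^2$. These classes
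may be represented by signs which agree on the double edges, and they
contribute the same weight $\pm1$. The sum is $\pm2$, as predicted.

(b) The double cover cannot be avoided. The computations of Elbaz-Vincent,
Gangl and Soul\'e \cite{EGS} show that $H^8(\SL_7(\Z),\Q)=0$, so no class
pulled back from $\GL_7(\Z)$ detects $\alpha_{K_4}$. They also show that
$H^8(\SL_6(\Z),\Q)\cong\Q$, and Proposition \ref{unipotent} identifies
$\lambda$ as a generator. In comparing with their tables, note that the
Voronoi complex of $\GL_6(\Z)$ computes cohomology twisted by the
determinant, whereas $\lambda$ has trivial coefficients.

(c) The method uses a numerical coincidence. For a trivalent graph with $2j$
vertices and no legs, $Q_\chi$ has rank $j$. The lattice $T_G$, of rank $4j$,
then maps to $\Hom(Q_\chi,U)$, of rank $2j^2$, and these ranks agree only for
$j=2$. A different cocycle would be needed to decide whether the maps
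$\CA_j\to H_{4j}(\Out(F_{3j+1}),\Q)$ are non-zero for $j\ge3$.

\end{document}
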